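\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\one{\mathbf{1}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\dcut{\delta_{\square}}
\newcommand\diso{d_{\mathrm{iso}}}
\newcommand\dedit{d_{\mathrm{edit}}}
\newcommand\norm[1]{\|#1\|}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\on[1]{\|#1\|_{L^1}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title{Percolated quasi-random graphs are Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse random subgraphs of quasi-random graphs have been shown to resemble
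$G(n,c/n)$ in many respects, one property at a time. We show that the two
random graphs can in fact be coupled to be isomorphic with probability
$1-o(1)$, so that every limit theorem for one holds for the other. For a
$d$-regular host whose non-trivial eigenvalues are at most $\lambda$ in
modulus, the coupling fails with probability at most
$(2n/d)^{O(c+1)}(\lambda/d+n^{-1/2})$, and the exponent has the best
possible order. We deduce that if uniformly integrable matrices converge in
the cut metric to a kernel $\ka$, then the associated random graph can be
turned into $G(n,\ka)$ by relabelling its vertices and changing $o(n)$ edges.
\end{abstract}

\section{Introduction and results}

For a symmetric non-negative $n$-by-$n$ matrix $A=(a_{ij})$, we write $G(A)$
for the random graph on $[n]$ with independent edges, the edge $ij$ having
probability $\min\{a_{ij}/n,1\}$. There are two basic examples. The first is
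the percolated graph $H_p$, obtained from a fixed `host' graph $H$ by keeping
each edge with probability $p$. The second is the graph $G(n,\ka)$ of
Bollob\'as, Janson and Riordan~\cite{kernels}. Here $\ka$ is a {\em kernel},
i.e., a symmetric non-negative integrable function on $[0,1]^2$, and
$a_{ij}=\ka(x_i,x_j)$ with the $x_i$ independent and uniform on $[0,1]$.

Much work has been guided by the idea that a sparse random graph feels only
the large-scale structure of its matrix. Frieze, Krivelevich and
Martin~\cite{FKM} showed that if $H$ is pseudo-random then the giant component
of $H_p$ appears as it does in $G(n,c/n)$. Bollob\'as, Borgs, Chayes and
Riordan~\cite{QRperc}, and then Bollob\'as, Janson and Riordan~\cite{cutsub},
showed that if $A_n$ converges to an irreducible $\ka$ in the cut metric, then
the giant component of $G(A_n)$ has asymptotically the same size as that of
$G(n,\ka)$. Janson and Riordan~\cite{duality} extended the duality principle to
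this setting. Under various further assumptions there are results of the same
kind for the $k$-core~\cite{BCZ} and for the critical
window~\cite{Nachmias,BBBSW,BBN}. Each property has required its own argument.
Our purpose is to show that, unless the host is too sparse, the random graphs
themselves are the same.

Of course, they are not the same as labelled graphs, since $H_p$ always lies
inside $H$; for the labelled question see Janson~\cite{Jequiv}. By a
{\em graph property} we mean a set of graphs on $[n]$ closed under isomorphism.
For random graphs $G$ and $G'$ on $[n]$, let
\[
 \diso(G,G') := \max_{\cP}\,\bigl|\Pr(G\in\cP)-\Pr(G'\in\cP)\bigr|,
\]
where $\cP$ runs over graph properties. This is the total variation distance
between the isomorphism types, so it is also the minimum over all couplings of
the probability that $G$ and $G'$ are not isomorphic.

We write $\norm{\cdot}$ for the operator norm of a matrix. If $H$ has adjacency
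matrix $A_H$ and average degree $d$, set
$\lambda(H):=\norm{A_H-(d/n)\one\one^{\mathsf T}}$. When $H$ is regular, this is
the largest modulus of a non-trivial eigenvalue. Our main result is the following.

\begin{theorem}\label{th1}
There is an absolute constant $C$ with the following property. Let $H$ be a
graph on $[n]$ with average degree $d>0$ and all degrees between $(1-\eps)d$ and
$(1+\eps)d$. Let $c\ge1$, let $p\in[0,1]$ satisfy $pd\le c$, and set
$q=pd/(n-1)$ and
\[
 \theta=\Bigl(\frac{2n}{d}\Bigr)^{Cc}
 \Bigl(\frac{\lambda(H)}{d}+\eps^2\sqrt n+\frac1{\sqrt n}\Bigr).
\]
Then $G=H_p$ and $G'=G(n,q)$ satisfy
\begin{equation}\label{main1}
 \diso(G,G')\le\theta.
\end{equation}
Moreover, if $\theta\le1$, then for every graph property $\cP$,
\begin{equation}\label{main2}
 \bigl|\Pr(G\in\cP)-\Pr(G'\in\cP)\bigr|\le\theta\,\Pr(G'\in\cP)^{1/2}+e^{-\sqrt n}.
\end{equation}
\end{theorem}

For example, percolation with constant expected degree on the Paley graph gives
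a graph that is isomorphic to an Erd\H{o}s--R\'enyi graph with probability
$1-O(n^{-1/2})$. The probability remains $1-o(1)$ for expected degrees up to a
small multiple of $\log n$. If $c$ is fixed and $H$ is regular with
$\lambda(H)=O(\sqrt d)$, then it is enough that $d\ge n^{1-a/c}$, for a small
absolute constant $a>0$.

Whenever $\theta\to0$, every limit law for an isomorphism invariant of $G(n,q)$
holds unchanged for $H_p$. This covers, for instance, the normal fluctuations of
the giant component, the duality between the two sides of the phase transition,
the scaling limits in the critical window~\cite{Aldous,ABG}, the
diameter~\cite{RW}, the birth of the $k$-core~\cite{JL} and the chromatic
number~\cite{AN}. By \eqref{main2}, properties holding whp (with probability
tending to 1) transfer as soon as $\theta\le1$. Thus, for fixed $c$ and a dense
regular host, it suffices that $\lambda(H)/d$ be a small constant.

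Theorem~\ref{th1} is a special case of a result allowing several types of vertex.

\begin{theorem}\label{th2}
There is an absolute constant $C$ with the following property. Let $c\ge1$,
$K\ge2$ and $\delta\ge n^{-1/2}$, and let $[n]$ be partitioned into classes of
size at least $n/K$. Let $\bar A=(\bar a_{ij})$ be a symmetric matrix with
entries in $[0,c]$ depending only on the classes of $i$ and $j$. Let
$B=(b_{ij})$ be a symmetric matrix with zero diagonal such that
\begin{equation}\label{B1}
 -1\le b_{ij}\le K,\qquad \norm B\le\delta n,
\end{equation}
and, for all classes $U$, $U'$ and all vertices $u$,
\begin{equation}\label{B2}
 \sum_{i\in U,\,j\in U'}b_{ij}=0,\qquad
 \Bigl|\sum_{j\in U}b_{uj}\Bigr|\le\delta^{1/2}n^{-1/4}|U|.
\end{equation}
Define $A$ by $a_{ij}=\bar a_{ij}(1+b_{ij})$, and set $\theta=K^{Cc}\delta$. Then
$G=G(A)$ and $G'=G(\bar A)$ satisfy \eqref{main1}, and also \eqref{main2} if
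$\theta\le1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th1}]
Use a single class, with $\bar a_{ij}=nq\le2c$ and
\[
 B=\frac{n-1}{d}A_H-\one\one^{\mathsf T}+I
  =\frac{n-1}{d}\Bigl(A_H-\frac dn\one\one^{\mathsf T}\Bigr)
   +\Bigl(I-\frac1n\one\one^{\mathsf T}\Bigr).
\]
Then $G(A)=H_p$ and $\norm B\le n\lambda(H)/d+1$. The row sums of $B$ are at most
$\eps n$ in modulus and add up to zero. So Theorem~\ref{th2} applies with $2c$ in
place of $c$, with $K=2n/d$, and with $\delta=\lambda(H)/d+\eps^2\sqrt n+n^{-1/2}$.
\end{proof}

For regular graphs, this adds a property to the list of equivalent forms of
quasi-randomness given by Chung, Graham and Wilson~\cite{CGW}.

\begin{corollary}\label{cCGW}
Fix $c>0$, and let $H=H(n)$ be $d$-regular with $\liminf d/n>0$. Then
$\diso(H_{c/d},G(n,c/n))\to0$ if and only if $\lambda(H)=o(n)$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{th1}, since $G(n,c/n)$ and $G(n,c/(n-1))$
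are at total variation distance $o(1)$. Conversely, in both models the number of
$4$-cycles has bounded second moment, so if $\diso\to0$ then the two means differ
by $o(1)$. In $G(n,c/n)$ the mean is $c^4/8+o(1)$. In $H_{c/d}$ it is
$(c/d)^4\tr(A_H^4)/8+o(1)$, and $\tr(A_H^4)\ge d^4+\lambda(H)^4$.
\end{proof}

We now turn to the model of~\cite{cutsub,duality}. Let $\ka_A$ be the kernel
equal to $a_{ij}$ on the $(i,j)$ cell of the $n$-by-$n$ grid in $[0,1]^2$. Recall
that $\cn W$ is the supremum of $|\int f(x)W(x,y)g(y)\,dx\,dy|$ over
$|f|,|g|\le1$, and that $\dcut(A,\ka)$ is the infimum of $\cn{\ka_A-\ka'}$ over
measure-preserving rearrangements $\ka'$ of $\ka$. Convergence in $\dcut$ fixes
the number of edges only up to $o(n)$, so we must allow an error of this size.
The {\em edit distance} between two graphs on $[n]$ is the least number of edge
changes making one isomorphic to the other. For random graphs, let $\dedit(G,G')$
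be $1/n$ times the minimum over couplings of the expected edit distance. The
condition $\dedit\to0$ is the notion of essential equivalence of models proposed
by Bollob\'as and Riordan~\cite{BRmetrics}.

\begin{theorem}\label{th3}
Let $\ka$ be any kernel, and let $A_n$ be symmetric non-negative $n$-by-$n$
matrices with $\dcut(A_n,\ka)\to0$. If the kernels $\ka_{A_n}$ are uniformly
integrable, then $\dedit(G(A_n),G(n,\ka))\to0$.
\end{theorem}

No regularity or irreducibility is assumed, and the theorem covers percolation on
every convergent sequence of dense graphs. Consider any graph parameter that
changes by $O(1)$ when an edge is added, such as the independence number, the
maximum cut, the minimum bisection, the tree-width, the genus, or the rank over a
given field. Theorem~\ref{th3} gives a single coupling in which every such
parameter takes the same value on $G(A_n)$ and $G(n,\ka)$, up to an error of
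mean $o(n)$.

Several of the results quoted at the start hold for much sparser hosts than ours.
The next observation shows that this cannot be so for a statement about all
properties. A {\em blow-up} of a graph is obtained by replacing its vertices by
independent sets and its edges by complete bipartite graphs.

\begin{proposition}\label{psharp}
Let $H=H(n)$ have $n$ vertices and $\varrho\binom n2$ edges, and be a blow-up of a
graph with $h\ge2$ vertices. Let $c=q(n-1)\ge1$.

{\upshape(i)} If $c\log(1/\varrho)\ge3\log h$, then whp $G(n,q)$ does not embed in $H$.

{\upshape(ii)} If $\varrho\le1/4$ and $c\log(1/\varrho)\ge10\log h$, then whp no
subgraph of $G(n,q)$ with at least three quarters of its edges embeds in $H$.
\end{proposition}

\begin{proof}
There are at most $h^n$ copies of $H$ on $[n]$. Condition on the number $m$ of
edges of $G(n,q)$, which is whp at least $0.45cn$. The two failure probabilities
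are at most $h^n\varrho^m$ and $h^n2^m\varrho^{3m/4}\le h^n\varrho^{m/4}$
respectively, and these tend to $0$.
\end{proof}

Taking $h=n$ shows that for {\em every} host with $d\le n/2$, the conclusion
$\diso\to0$ requires $c\log(n/d)=O(\log n)$. For regular hosts with
$\lambda(H)=O(\sqrt d)$, this matches Theorem~\ref{th1} up to the constant. Next,
blow up evenly a regular graph whose order $h$ is just below $\varrho^{-c/3}$ and
which has $\lambda=O(\sqrt h)$, for instance a Paley graph if $\varrho\approx1/2$.
This gives hosts with $\lambda(H)/d=O(\varrho^{c/6-1})$ and $\diso\to1$, so the
exponent in Theorem~\ref{th1} must grow linearly with $c$. Finally, uniform
integrability cannot be dropped from Theorem~\ref{th3}: let $H$ be $d$-regular with
$d\le\sqrt n/2$ and $\lambda(H)=o(d)$, take $A_n=(21n/d)A_H$ and $\ka=21$, and
apply (ii) with $h=n$.

The closest earlier results that we know of concern hosts that are random or have
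a fixed block structure. Mossel, Neeman and Sly~\cite{MNS} and Banks, Moore, Neeman
and Netrapalli~\cite{BMNN} proved that certain block models are contiguous to
$G(n,c/n)$, and Hirst~\cite{Hirst} obtained couplings with small edit distance in
the two-block case. For a random host, our question is essentially that of detecting
correlation between unlabelled random graphs, studied by Wu, Xu and Yu~\cite{WXY}
and by Ding and Du~\cite{DD}. From that work we take the idea of computing a second
moment over a relative permutation after discarding dense subgraphs. A spectral
condition of the same shape as ours appears in the sparse blow-up lemma of Allen,
B\"ottcher, H\`an, Kohayakawa and Person~\cite{blowup}, which gives the existence
of spanning subgraphs of bounded degree.

\begin{remark}
The coupling in Theorem~\ref{th1} extends to the graph processes $(H_{tp})$ and
$(G(n,tq))$, $0\le t\le1$, with one isomorphism serving for all $t$. Indeed, given
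the final graph, the arrival times of its edges are independent and uniform in both
processes. The theorem is also a counting result. The probability that $H_p$ is
isomorphic to a graph $F$ is determined by the number of embeddings of $F$ in $H$,
and \eqref{main1} shows that if $\theta\to0$, then for $F=G(n,q)$ this number is whp
\[
 (1+o(1))\,n!\,(q/p)^{e(F)}\,(1-q)^{\binom n2-e(F)}\,(1-p)^{e(F)-e(H)}.
\]
\end{remark}

\section{Proofs}

The plan is to relabel $G(A)$ at random and expand its likelihood ratio in the
usual orthogonal basis indexed by graphs $F$; see Janson~\cite{Jorth}. We treat
small and large $F$ by different methods, as Eberhard, Manners and
Mrazovi\'c~\cite{EMM} do when counting transversals in quasi-random latin squares.
(For related estimates on randomly permuted product measures, see Han and
Niles-Weed~\cite{HNW}.) The main difficulty lies with large $F$. There we average
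over all $F$ with given degrees, which produces a permanent, and bound this by an
operator norm.

Until Theorem~\ref{th2} is proved we use its notation, and we set
\[
 \gamma=10^{-5},\qquad k_0=\delta^\gamma n.
\]
There is nothing to prove if $\theta>1$, so we may assume that
$\delta\le K^{-C_0c}$ for a large absolute constant $C_0$. Note that $c$, $K$ and
all absolute constants are $K^{O(c)}$. Implicit constants never depend on $C_0$,
and we choose $C_0$ so that each of the finitely many quantities $K^{O(c)}$ arising
below is at most $\delta^{-\gamma/100}$. We use this, and the bound
$n\ge\delta^{-2}$, without comment. In particular, all entries of $A$ and $\bar A$
are at most $n/2$.

Let $\Gamma$ be the group of permutations of $[n]$ preserving every class, and let
$\pi$ be uniform on $\Gamma$. For a graph or multigraph $F$ on $[n]$, which we
identify with its collection of edges, let
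\[
 t(F):=\E\prod_{ij\in F}b_{\pi(i)\pi(j)}.
\]
Write $q_{ij}=\bar a_{ij}/n$ and
$\xi_{ij}=(1_{\{ij\in G(\bar A)\}}-q_{ij})/(1-q_{ij})$. The $\xi_{ij}$, $i<j$, are
independent with mean zero, and both $\E\xi_{ij}^2$ and $\E|\xi_{ij}|$ are at most
$2c/n$. Since $\bar A$ is invariant under $\Gamma$, the law of $G(A)$ relabelled by
$\pi$ has density
\begin{equation}\label{L}
 L=\E_\pi\prod_{i<j}\bigl(1+b_{\pi(i)\pi(j)}\xi_{ij}\bigr)
  =\sum_Ft(F)\prod_{ij\in F}\xi_{ij}
\end{equation}
with respect to the law of $G(\bar A)$. Here and below, sums over $F$ are over
simple graphs on $[n]$.

We start with the small graphs. In the next two lemmas, isolated vertices are not
counted as vertices of $F$, and a {\em leaf} is a vertex of degree $1$.

\begin{lemma}\label{lone}
Let $F$ have $k$ edges, $v$ vertices and $\ell$ leaves, where $1\le k\le k_0$.
Suppose that $F$ has an induced matching with $\mu$ edges, all of whose ends have
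degree $2$ in $F$. Set $y=(v/n)^{1/2}$ and $z=\max\{y,\delta\}$. Then
\[
 t(F)^2\le K^{14k}y^\ell z^{\ell+2\mu}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ map the vertices of $F$ independently to uniform elements of their
classes. As $v\le2k\le n/(2K)$, the map $\phi$ is injective with probability at
least $2^{-v}$, and on this event it is distributed as the restriction of $\pi$.
The indicator of the event is
$\sum_\omega\operatorname{sgn}(\omega)1_{\{\phi\circ\omega=\phi\}}$, summed over all
permutations $\omega$ of $V(F)$. Hence
\begin{equation}\label{sieve}
 |t(F)|\le2^v\sum_\omega\Pr(\phi\circ\omega=\phi)\,
 \Bigl|\E\Bigl(\prod_{ij\in F}b_{\phi(i)\phi(j)}\Bigm|\phi\circ\omega=\phi\Bigr)\Bigr|,
\end{equation}
where terms of probability zero are omitted.

Fix $\omega$. Suppose that it has $v-r$ cycles, that it fixes $\ell_0$ leaves, and
that it fixes both ends of $\mu_0$ edges of the matching. The number of vertices
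that it moves is at most $2r$ and at least $\ell-\ell_0+\mu-\mu_0$. Thus
\begin{equation}\label{moved}
 \Pr(\phi\circ\omega=\phi)\le(K/n)^r=(K/v)^ry^{2r}
 \le(K/v)^ry^{\ell-\ell_0+\mu-\mu_0}.
\end{equation}

Set $\eta=\delta^{1/2}n^{-1/4}$. We claim that the conditional expectation in
\eqref{sieve} has modulus at most $K^k\eta^{\ell_0}\delta^{\mu_0}$. Given
$\phi\circ\omega=\phi$, the images of the fixed points of $\omega$ remain uniform,
and independent of each other and of the other images. If two fixed leaves are
adjacent, the expectation vanishes by \eqref{B2}. Otherwise, average over the image
of each fixed leaf. By \eqref{B2}, this replaces the factor for its edge by a
function of the other end that is bounded by $\eta$. Now condition on the images of
all remaining vertices other than the ends of the $\mu_0$ fixed matching edges. As
the matching is induced, the product splits into a constant and $\mu_0$ independent
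factors $f(\phi(i))\,b_{\phi(i)\phi(j)}\,g(\phi(j))$. If $i\in U$ and $j\in U'$, the
mean of such a factor has modulus at most
\[
 \norm f_\infty\norm g_\infty\norm B/\sqrt{|U||U'|}
 \le K\delta\norm f_\infty\norm g_\infty.
\]
Every other edge contributes at most $K$, and the claim follows.

Since $y\ge n^{-1/2}$, both $y$ and $\eta$ are at most $(yz)^{1/2}$. Also,
$\sum_\omega(K/v)^{r(\omega)}=\prod_{i<v}(1+iK/v)\le(2K)^v$. So \eqref{sieve} and
\eqref{moved} give $|t(F)|\le(4K)^vK^k(yz)^{\ell/2}z^\mu$. Finally,
$(4K)^v\le K^{6k}$.
\end{proof}

\begin{lemma}\label{lsmall}
We have
\[
 \sum_{1\le e(F)\le k_0}(2c/n)^{e(F)}t(F)^2\le K^{O(c)}\delta^2.
\]
\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{lone}, and let
\[
 \nu=\sum_{u\in V(F)}|\deg u-2|=2(k-v)+2\ell.
\]
At most $3\nu$ edges meet a vertex of degree other than $2$. The vertices of degree
$2$ induce a graph of maximum degree at most $2$, in which a greedy choice gives an
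induced matching with at least a fifth of the edges. So we may take $\mu$ with
$k\le3\nu+5\mu$. Then $\nu+2\mu\ge k/3$, and $\nu+2\mu\ge2$ because $\nu$ is even.
Since $\nu\ge\ell$ and $y\le z\le1$, Lemma~\ref{lone} gives
\[
 y^{2(k-v)}t(F)^2\le K^{14k}y^{\nu-\ell}z^{\ell+2\mu}
 \le K^{14k}\min\{z^2,z^{k/3}\}.
\]
As $v\le2k$, the number of graphs with $v$ vertices and $k$ edges, multiplied by
$(2c/n)^k$, is at most
\[
 \Bigl(\frac{en}{v}\Bigr)^v\Bigl(\frac{ecv^2}{kn}\Bigr)^k\le(2e^3c)^ky^{2(k-v)}.
\]
Moreover $z^2\le2k\delta^2$ and $z^2\le2\delta^\gamma$. Summing over $v$, the graphs
with $k$ edges therefore contribute at most
$K^{O(ck)}\min\{\delta^2,\delta^{\gamma k/6}\}$. The terms with $k\le24/\gamma$ add
up to at most $K^{O(c)}\delta^2$. Each later term is at most $\delta^{\gamma k/12}$,
and these add up to at most $\delta^2$.
\end{proof}

To handle large graphs we need to know how $B$ overlaps a random relabelling of
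itself. Let $\sigma$ be uniform on $\Gamma$, and let $W$ be the symmetric matrix
with entries
\[
 w_{ij}=b_{ij}\,b_{\sigma(i)\sigma(j)}.
\]
For $X\subseteq[n]$, let $W_X$ be obtained from $W$ by deleting the columns indexed
by $X$. It is important that we keep all the rows.

\begin{lemma}\label{loverlap}
Let $s\ge1/\delta$. With probability at least $1-\delta^{s/5}$ there is a set $X$
with $|X|\le4s$ and $\norm{W_X}\le\delta^{1/20}n$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that there is no such set. Put $m=\lceil s\rceil$ and
$h=\lceil1/\delta\rceil\le m$. We estimate the inner products of the columns of $W$
from a sample of rows. Let $I=(i_1,\ldots,i_h)$ consist of independent uniform
vertices, independent of $\sigma$, and for $j,j',l,l'\in[n]$ set
\[
 Z(j,j',l,l')=\frac1h\sum_{a=1}^h
 b_{i_aj}\,b_{i_aj'}\,b_{\sigma(i_a)l}\,b_{\sigma(i_a)l'},
 \qquad Z_{jj'}=Z(j,j',\sigma(j),\sigma(j')).
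\]
Given $\sigma$, the variable $Z_{jj'}$ has mean $(W^2)_{jj'}/n$ and variance at most
$K^8\delta$. Let $g=B^2/n$, whose entries are at most $K^2$ in modulus, and let
$Y=h^{-2}\sum_{a,a'}g_{i_ai_{a'}}^2$. Then
$\E Y\le K^4/h+n^{-4}\tr B^4\le K^4\delta+K^2\delta^2$. By Markov's inequality,
whatever the value of $\sigma$, with probability at least $1/2$ we have both
\begin{equation}\label{sample}
 Y\le8K^4\delta\qquad\text{and}\qquad
 \sum_{j,j'}\bigl(Z_{jj'}-(W^2)_{jj'}/n\bigr)^2\le4K^8\delta n^2.
\end{equation}

Call an ordered pair $(j,j')$ of distinct vertices outside $I$ {\em heavy} if
$|Z_{jj'}|>\delta^{1/4}$. Let $N$ be the number of sequences of $m$ pairwise disjoint
heavy pairs. To bound $N$ from above, condition on $I$ and on the values of $\sigma$
on $I$, and suppose that $Y\le8K^4\delta$. The function $Z$ is then determined, and
\[
 n^{-4}\sum_{j,j',l,l'}Z(j,j',l,l')^2
 =h^{-2}\sum_{a,a'}g_{i_ai_{a'}}^2\,g_{\sigma(i_a)\sigma(i_{a'})}^2\le8K^8\delta.
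\]
So at most $8K^8\delta^{1/2}n^4$ quadruples have $|Z|>\delta^{1/4}$. Every class has
at least $n/(2K)$ vertices outside $I$, and $u(u-1)\cdots(u-r+1)\ge(u/e)^r$ for
$r\le u$. Hence the conditional probability that $\sigma$ takes given values at $2m$
given vertices outside $I$ is at most $(2eK/n)^{2m}$. It follows that
\begin{equation}\label{EN}
 \E\bigl(N1_{\{Y\le8K^4\delta\}}\bigr)\le\bigl(32e^2K^{10}\delta^{1/2}n^2\bigr)^m.
\end{equation}

Suppose now that $\mathcal E$ and \eqref{sample} hold, and let $X\supseteq I$ have
size at most $3m\le4s$. If at most $\delta^{1/4}n^2$ heavy pairs avoided $X$, then
\[
 \sum_{j,j'\notin X}Z_{jj'}^2\le\delta^{1/2}n^2+K^8(\delta^{1/4}n^2+n)
 \le3K^8\delta^{1/4}n^2,
\]
and \eqref{sample} would give
\[
 \norm{W_X}^4\le\sum_{j,j'\notin X}(W^2)_{jj'}^2
 \le14K^8\delta^{1/4}n^4\le\delta^{1/5}n^4,
\]
contradicting $\mathcal E$. Choosing disjoint heavy pairs one at a time, we deduce
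that $N\ge(\delta^{1/4}n^2)^m$. Comparing with \eqref{EN},
\[
 \Pr(\mathcal E)\le2\bigl(32e^2K^{10}\delta^{1/4}\bigr)^m\le\delta^{s/5}.\qedhere
\]
\end{proof}

Lemma~\ref{loverlap} will be useful for those $F$ whose edges cannot hide in the
exceptional set. For $k_0<k<12cn$, set
\[
 x=\frac{k}{cn},\qquad D=100(1+cx^{1/5}),\qquad s=\frac kD,\qquad
 \Delta=\delta^{-1/50}.
\]
Then $\delta^{2\gamma}\le x\le12$ and $D\le300c$, so $s\ge\delta n\ge1/\delta$. Call a
multigraph on $[n]$ with $k$ edges {\em spread} if

\smallskip
(a) every set of at most $4s$ vertices has total degree at most $7k/4$, and

(b) the vertices of degree greater than $\Delta$ have total degree at most $k/16$.

\smallskip\noindent
Loops count twice towards degrees. Note that both conditions depend only on the
multiset of degrees.

\begin{lemma}\label{lspread}
For $k_0<k<12cn$, the sum of $(2c/n)^kt(F)^2$ over spread graphs $F$ with $k$ edges
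is at most $2\cdot2^{-k}$.
\end{lemma}

\begin{proof}
Let $u_1,v_1,\ldots,u_k,v_k$ be independent uniform vertices. Let $F^*$ be the
multigraph with edges $u_iv_i$, and let $\Phi$ indicate that $F^*$ is spread. Each
simple graph with $k$ edges arises with probability $2^kk!\,n^{-2k}$. Since
$t(F^*)^2\ge0$, our sum is at most
\begin{equation}\label{sq}
 \frac{(cn)^k}{k!}\,\E\bigl(\Phi\,t(F^*)^2\bigr)
 \le(e/x)^k\,\E\Bigl(\Phi\prod_{i=1}^kw_{u_iv_i}\Bigr).
\end{equation}
Here we have written $t(F^*)^2$ as an average over the independent uniform
permutations $\pi$ and $\sigma\pi$, and then absorbed $\pi$ into the $u_i$ and $v_i$,
which does not change $\Phi$.

Those $\sigma$ for which Lemma~\ref{loverlap} provides no set $X$ contribute at most
$K^{2k}\delta^{s/5}$ to the last expectation. Fix any other $\sigma$, and a
corresponding $X$. Let $J$ be the set of $i$ for which both $u_i$ and $v_i$ have
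degree at most $\Delta$ in $F^*$, and let
\[
 T=\{i\in J:v_i\notin X\},\qquad T'=\{i\in J:u_i\notin X\}.
\]
If $\Phi=1$, then at least $k/4$ ends of edges lie outside $X$ by (a), while
$|J|\ge k-k/16$ by (b). Hence $|T|+|T'|\ge k/8$.

Permuting $(v_i)_{i\in T}$ changes neither the degrees nor the sets $T$ and $T'$, and
the same is true of permuting $(u_i)_{i\in T'}$. So on the event
$\{\Phi=1,\ |T|\ge k/16\}$ we may replace the product in \eqref{sq} by its average
over permutations of the first kind. This average is
\[
 \frac{\operatorname{per}M}{|T|!}\prod_{i\notin T}w_{u_iv_i},
 \qquad\text{where }M=(w_{u_iv_j})_{i,j\in T}.
\]
The matrix $M$ is formed from $W_X$ using each row and each column at most $\Delta$
times, so $\norm M\le\Delta\norm{W_X}\le\delta^{3/100}n$. We use the inequality
$|\operatorname{per}M|\le\norm M^{|T|}$ of Gurvits~\cite{Gurvits}. (To see it, write
$\operatorname{per}M=\E\prod_i\zeta_i(M\zeta)_i$ with $\zeta$ a vector of independent
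random signs, and apply the AM--GM inequality to the numbers $(M\zeta)_i^2$.) As
$|T|\ge k/16\ge\delta^\gamma n/16$, we obtain
\[
 \frac{|\operatorname{per}M|}{|T|!}
 \le\bigl(16e\,\delta^{3/100-\gamma}\bigr)^{|T|}\le\delta^{|T|/50}\le\delta^{k/800}.
\]
On the event $\{\Phi=1,\ |T|<k/16\}$ we have $|T'|\ge k/16$. Since $W$ is symmetric,
averaging over permutations of the second kind gives the same bound.

Thus \eqref{sq} is at most
\[
 (eK^2/x)^k\bigl(\delta^{k/800}+\delta^{k/(5D)}\bigr).
\]
The first term is at most $2^{-k}$ because $x\ge\delta^{2\gamma}$. So is the second:
as $x^{1/5}\log(1/x)$ is bounded above,
\[
 5D\log(2eK^2/x)\le500\log(1/x)+O(c\log K)\le\log(1/\delta).\qedhere
\]
\end{proof}

For the remaining graphs we use a first moment. The advantage is that, although
$|b_{ij}|$ may be as large as $K$, its average is at most $2$. For $k>k_0$, let
$\cU_k$ be the set of all graphs with $k$ edges if $k\ge12cn$, and the set of those
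that are not spread otherwise.

\begin{lemma}\label{lrest}
For $k>k_0$ we have $\sum_{F\in\cU_k}(2c/n)^k|t(F)|\le2\cdot2^{-k}$.
\end{lemma}

\begin{proof}
Give $F$ the weight $(2c/n)^k\prod_{ij\in F}|b_{ij}|$. Since $\cU_k$ is invariant
under $\Gamma$, it suffices to bound its total weight. From $|b_{ij}|\le b_{ij}+2$
and \eqref{B2} we have $\sum_{i<j}|b_{ij}|\le n^2$, and $\sum_j|b_{ij}|\le3n$ for
each $i$. So the graphs with $k$ edges have total weight at most $(2cn)^k/k!$, which
is at most $2^{-k}$ if $k\ge12cn$.

Suppose then that $k<12cn$. Let $E_0$ be a set of pairs with
$\sum_{ij\in E_0}|b_{ij}|\le\beta n^2$, where $\beta\le1$. The graphs with $k$ edges,
at least $r$ of them in $E_0$, have total weight at most
\begin{equation}\label{wt}
 \frac{(2cn)^k}{k!}\,2^k\beta^r\le(4e/x)^k\beta^r.
\end{equation}
Recall also that for $0<\alpha\le1$ there are at most $(e/\alpha)^{\alpha n}$ sets of
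at most $\alpha n$ vertices.

If (a) fails, then some set $S$ of at most $\alpha n$ vertices spans at least $3k/4$
edges, where $\alpha=4s/n$. We have $\delta\le\alpha\le x^{4/5}/25<1/2$ and
$\alpha n\le k/4$. By \eqref{B1}, the sum of $|b_{ij}|$ over pairs inside $S$ is at
most $\delta n|S|/2+|S|^2\le2\alpha^2n^2$. So by \eqref{wt} these graphs have total
weight at most
\[
 \Bigl(\frac{4e}{x}\,(e/\alpha)^{1/4}(2\alpha^2)^{3/4}\Bigr)^k
 \le\bigl(24\alpha^{5/4}/x\bigr)^k\le2^{-k}.
\]

If (b) fails, then some set of at most $\alpha n$ vertices meets at least $k/32$
edges, where now $\alpha=2k/(\Delta n)\le\delta^{1/60}$ and $\alpha n\le k/64$. We
may take $\beta=3\alpha$ in \eqref{wt}, so these graphs have total weight at most
\[
 \Bigl(\frac{4e}{x}\,(e/\alpha)^{1/64}(3\alpha)^{1/32}\Bigr)^k
 \le\bigl(12\,\delta^{1/3840-2\gamma}\bigr)^k\le2^{-k}.\qedhere
\]
\end{proof}

It remains to put these estimates together.

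\begin{proof}[Proof of Theorem~\ref{th2}]
In \eqref{L} the empty graph contributes $1$. Write $L-1=L_1+L_2$, where $L_1$
collects the terms with $F\in\bigcup_{k>k_0}\cU_k$. Since $k_0\ge n^{1-\gamma/2}$ and
$n$ is large,
\[
 \sum_{k>k_0}2\cdot2^{-k}\le e^{-\sqrt n}\le\delta^2.
\]
Lemma~\ref{lrest} therefore gives $\E|L_1|\le e^{-\sqrt n}$. The products
$\prod_{ij\in F}\xi_{ij}$ are orthogonal, so Lemmas~\ref{lsmall} and~\ref{lspread}
give $\E L_2^2\le K^{O(c)}\delta^2\le\theta^2$, provided $C\ge C_0$ is large enough.

Relabelling does not affect a graph property $\cP$, so
\[
 \Pr(G(A)\in\cP)-\Pr(G(\bar A)\in\cP)=\E\bigl((L_1+L_2)1_{\{G(\bar A)\in\cP\}}\bigr).
\]
Now \eqref{main2} follows from the Cauchy--Schwarz inequality. As $\E L=1$, the same
quantity has modulus at most $\E|L-1|/2\le(\theta+e^{-\sqrt n})/2\le\theta$, which
is \eqref{main1}.
\end{proof}

Finally, we show that a small change in $L^1$ brings a convergent sequence of matrices
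within the scope of Theorem~\ref{th2}.

\begin{proof}[Proof of Theorem~\ref{th3}]
The distance $\dedit$ satisfies the triangle inequality, and coupling edge by edge gives
\begin{equation}\label{lip}
 \dedit(G(A),G(A'))\le\on{\ka_A-\ka_{A'}},\qquad
 \dedit(G(n,\ka),G(n,\ka'))\le\on{\ka-\ka'}.
\end{equation}

Suppose first that the entries of the $A_n$, and hence $\ka$, are uniformly bounded.
For uniformly bounded matrices with $\dcut(A_n,\ka)\to0$, the vertices can be
relabelled so that $\cn{\ka_{A_n}-\ka}\to0$; this is \cite[Lemma 5.3]{BCLSV}. We do so.
Fix $\eps>0$. Adding $\eps$ to $\ka$ and to every entry, at a cost of $2\eps$ in
$\dedit$, we may assume that all values lie in $[\eps,M]$ for some constant $M$.

Let $\bar\ka$ be obtained by averaging $\ka$ over the cells of an $r$-by-$r$ grid, with
$r$ so large that $\on{\bar\ka-\ka}\le\eps^2/M$, and set $\psi=\bar\ka/\ka$. Define
$A_n'$ by multiplying $a_{ij}$ by the average of $\psi$ over the $(i,j)$ cell of the
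$n$-by-$n$ grid. The entries of $A_n'$ lie in $[\eps^2/M,M^2/\eps]$, and
\[
 \on{\ka_{A_n'}-\ka_{A_n}}\le M\on{\psi-1}\le\eps.
\]
We have $\on{\ka_{A_n'}-\psi\ka_{A_n}}\to0$. Also $\cn{\psi(\ka_{A_n}-\ka)}\to0$, as one
sees by approximating $\psi$ in $L^1$ by step functions. Hence
$\cn{\ka_{A_n'}-\bar\ka}\to0$.

Divide $[n]$ into $r$ consecutive classes of nearly equal size, and let $\bar A_n$ be the
block matrix with the values of $\bar\ka$. Let $E$ be $A_n'-\bar A_n$ with its diagonal
set to zero. For classes $U$, $U'$ write $R_{iU}=\sum_{j\in U}E_{ij}$ and
$R_{UU'}=\sum_{i\in U}R_{iU'}$. Since $\cn{\ka_E}\to0$, we have
$\sum_i|R_{iU}|=o(n^2)$. After setting $o(n)$ rows of $E$ and the corresponding columns
to zero, we may thus assume that $\max_{i,U}|R_{iU}|=o(n)$. Now, for distinct $i\in U$
and $j\in U'$, subtract from $E_{ij}$ the quantity
\[
 \frac{R_{iU'}}{|U'|}+\frac{R_{jU}}{|U|}-\frac{R_{UU'}}{|U||U'|}
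 \qquad\text{or}\qquad
 \frac{R_{iU}+R_{jU}}{|U|-2}-\frac{R_{UU}}{(|U|-1)(|U|-2)},
\]
according as $U\ne U'$ or $U=U'$. These quantities are uniformly $o(1)$, and afterwards
every row of $E$ sums to zero over every class. For large $n$ the matrix
$A_n''=\bar A_n+E$ is non-negative, and $\on{\ka_{A_n''}-\ka_{A_n'}}\to0$.

Let $b_{ij}=E_{ij}/\bar a_{ij}$. Then $-1\le b_{ij}\le K$ for some constant $K\ge2r$, the
sums in \eqref{B2} vanish, and
\[
 \norm B^4\le\tr B^4\le K^3\cn{\ka_B}\,n^4=o(n^4).
\]
By Theorem~\ref{th2}, $G(A_n'')$ and $G(\bar A_n)$ can be coupled to be isomorphic whp.
Their numbers of edges have second moments $O(n^2)$, so
$\dedit(G(A_n''),G(\bar A_n))\to0$. Also $\dedit(G(\bar A_n),G(n,\bar\ka))\to0$, since
the types in these two graphs can be matched apart from an expected $O(\sqrt n)$
vertices. Together with \eqref{lip}, this gives
$\limsup\dedit(G(A_n),G(n,\ka))\le4\eps$, proving the bounded case.

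In general, fix $\eps>0$. By uniform integrability there is an $M$ such that the matrices
$A_n^M=(\min\{a_{ij},M\})$ satisfy $\on{\ka_{A_n}-\ka_{A_n^M}}\le\eps$ for all $n$. The
kernels bounded by $M$ form a compact space under $\dcut$, by a theorem of Lov\'asz and
Szegedy~\cite{LSz}. So any subsequence has a further subsequence along which
$\dcut(A_n^M,\ka')\to0$ for some bounded kernel $\ka'$. Along it, choose rearrangements
$\ka_n$ of $\ka$ and $\ka_n'$ of $\ka'$ with $\cn{\ka_n-\ka_{A_n}}\to0$ and
$\cn{\ka_n'-\ka_{A_n^M}}\to0$.

Each of $\ka$ and $\ka'$ is within $\eps$ in $L^1$ of a step function. Hence
$\ka_n-\ka_n'$ is within $2\eps$ of a step function on a partition of $[0,1]$ into at most
$J$ sets, with $J$ independent of $n$. Let $Q_n$ denote averaging over the products of
these sets, and note that $\on{Q_nf}\le\min\{\on f,J^2\cn f\}$. Then
\[
 \on{\ka_n-\ka_n'}\le4\eps+\on{Q_n(\ka_n-\ka_n')}
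 \le4\eps+\on{\ka_{A_n}-\ka_{A_n^M}}+o(1)\le5\eps+o(1).
\]
Rearranging a kernel does not change the law of its random graph. So \eqref{lip} and the
bounded case, applied to $A_n^M$ and $\ka'$, give
$\limsup\dedit(G(A_n),G(n,\ka))\le6\eps$ along our subsequence. As $\eps$ and the
original subsequence were arbitrary, the result follows.
\end{proof}

\end{document}
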